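\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\Lie}{\mathit{Lie}}
\newcommand{\As}{\mathit{As}}
\newcommand{\Perm}{\mathit{Perm}}
\newcommand{\Mag}{\mathit{Mag}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\BSu}{\mathrm{BSu}}
\newcommand{\Sym}{\mathrm{Sym}}
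\newcommand{\inp}{\mathrm{in}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}_A}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Compatible structures, splittings and Koszulness]{Compatible structures of operads, their splittings and Koszulness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The operations of an algebraic structure can be doubled by taking a linearly compatible pair, or by splitting each operation in two, as in the passage from Lie algebras to pre-Lie algebras. This paper shows that, for every binary operad, the two resulting operads have the same dimensions and isomorphic bar complexes. Thus one is Koszul exactly when the other is. A Poincar\'e-Birkhoff-Witt theorem for compatible Lie algebras follows from the same comparison. Next, the Hadamard product with a given operad is shown to preserve Koszulness as soon as it does so for one free operad. For every binary Koszul operad, the families of its algebra structures that have degree $d\geq 2$ in any finite number of parameters are then proved to be governed by a Koszul operad. In the remaining case $d=1$ of linear compatibility, no fixed number of replicas decides Koszulness for all numbers of replicas.
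\end{abstract}

\subjclass[2020]{18M70, 16S37, 13D02, 05C05, 17B35}
\keywords{Operad; linear compatibility; total compatibility; splitting; Manin product; Koszul operad; Poincar\'e-Birkhoff-Witt theorem}

\maketitle
\tableofcontents

\section{Introduction}

This paper relates the linear compatibility of an operad to its splitting, and studies which compatible structures preserve Koszulness. Both questions are reduced to the homology of one small complex attached to each rooted tree.

\subsection{Compatibility and splitting of operations}

Several structures of one type on a vector space are {\bf linearly compatible} if all their linear combinations are again of that type. The notion goes back to the bi-Hamiltonian systems of Magri~\cite{Ma}. Its operads were studied for Lie algebras in~\cite{DK}, for associative algebras in~\cite{D1} and for binary quadratic operads in~\cite{St}. Gao, Guo and Zhang~\cite{GGZ} used polarization to define the linearly compatible operad $\sP^{\LC}_\Omega$ for any locally homogeneous operad $\sP$ and any set $\Omega$ of replicas. In the quadratic case its Koszul dual is a {\bf totally compatible} operad. We write $\sP^{\LC}_2$ when $|\Omega|=2$.

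A second way of doubling operations is their {\bf splitting}. It turns associative, Lie and commutative algebras into dendriform, pre-Lie and Zinbiel algebras. For an arbitrary binary operad $\sP$, it is given by the bisuccessor $\BSu(\sP)$ of Bai, Bellier, Guo and Ni~\cite{BBGN}.

The two constructions have different origins, but the known computations agree. Compatible Lie algebras and pre-Lie algebras both have $n^{n-1}$ independent operations of arity $n$~\cite{DK,CL}. Compatible associative algebras and dendriform algebras are both counted by Catalan numbers~\cite{D1,Lo}. Parallel Gr\"obner bases and freeness theorems for these pairs were obtained in~\cite{D2}.

\subsection{Operadic study of the two constructions}

We first account for this agreement in general, and then turn to Koszulness.

\subsubsection{Linear compatibility and splitting}

For every binary operad $\sP$, with arbitrary relations, we prove that
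$$\dim \sP^{\LC}_2(n)=\dim\BSu(\sP)(n),\qquad n\geq 1,$$
and that the bar complexes of the two operads are isomorphic (Theorem~\ref{thm:main}). The operads themselves are usually not isomorphic, even as $\mathbb{S}$-modules. They are related by a weaker equivalence, which we call a tree isomorphism.

Results can therefore be moved between the two theories. As an application, the theorem of Dotsenko and Tamaroff~\cite{DT} on dendriform envelopes gives a Poincar\'e-Birkhoff-Witt theorem for compatible Lie algebras. In particular, every pair of compatible Lie brackets embeds into the commutators of a pair of compatible associative products (Corollary~\ref{coro:pbw}).

\subsubsection{Preservation of Koszulness}

Segre products of Koszul algebras are Koszul by a theorem of Backelin and Fr\"oberg~\cite{BF}. Vallette~\cite{Va} showed that the analogue fails for Manin products of operads. For linear compatibility, Strohmayer~\cite{St} proved that $\sP^{\LC}_2$ is Koszul for a class of operads accessible by poset methods, and Dotsenko conjectured it for every Koszul $\sP$~\cite[Conjecture~2]{D1}. Dotsenko then proved it under a condition on Gr\"obner bases, and found that it fails for a nilpotent operad~\cite{D2}. The question is taken up again in~\cite[Section~4]{GGZ}. These positive results all impose conditions on $\sP$ beyond Koszulness.

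We show that the failure is confined to linear dependence on the parameters. Consider instead the families
$$\mu(\lambda)=\sum_{|c|=d}\lambda^c\mu_c,\qquad \lambda=(\lambda_\omega)_{\omega\in\Omega},$$
of $\sP$-algebra structures that are homogeneous of degree $d$. For every $d\geq 2$ and every binary Koszul operad $\sP$, their operad is Koszul (Corollary~\ref{coro:poly}). The same holds when the parameters satisfy the relations of any commutative Koszul algebra (Theorem~\ref{thm:ver}). The proof rests on a necessary and sufficient condition for a Hadamard product to preserve Koszulness (Theorem~\ref{thm:crit}).

For $d=1$ and two replicas, Koszulness is equivalent to that of the splitting. We do not obtain such a description for more replicas. We do show that the problem cannot be reduced to a bounded number of them: for each $r$ there is a Koszul operad whose linearly compatible operads are Koszul for up to $r$ replicas, but not for all numbers of replicas (Theorem~\ref{thm:nobound}). Matching compatibilities are not considered in this paper.

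\subsection{Outline of the paper}

In Section~\ref{sec:tree}, we attach a complex to each tree and describe the compatibilities and the splitting by one construction (Definition~\ref{de:dia}).

In Section~\ref{sec:split}, we construct a tree isomorphism between the two operads from which linear compatibility and splitting arise (Proposition~\ref{prop:key}). Theorem~\ref{thm:main} and its applications follow.

Section~\ref{sec:koszul} gives the criterion for preserving Koszulness, applies it to compatibilities of degree at least two, and ends with linear compatibility for many replicas.

\smallskip
\noindent{\bf Notations.} The base field $\bfk$ has characteristic zero, and $\Omega$ is a finite nonempty set. Apart from endomorphism operads, every operad $\sP$ is symmetric, has finite-dimensional components, and satisfies $\sP(0)=0$ and $\sP(1)=\bfk$. We also write $\sP(I)$ for the operations with inputs labeled by a finite set $I$. An operad is binary if it is generated by $\sP(2)$. A Koszul operad always means a binary quadratic Koszul operad. The Hadamard product is $(\sO\otimes\sP)(n)=\sO(n)\otimes\sP(n)$. For a cochain complex, the shift $[-1]$ raises degrees by one.

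\section{Tree complexes and compatible structures}
\label{sec:tree}

In this section, we introduce the complexes used throughout the paper and express compatible structures in terms of trees.

\subsection{Tree complexes}

For $n\geq2$, let $\TT(n)$ be the set of nonplanar rooted trees with leaves labeled by $1,\ldots,n$, in which every vertex $v$ has a set $\inp(v)$ of at least two inputs. An {\bf edge} always joins two vertices, and $E(T)$ is the set of edges of $T$. Contracting $J\subseteq E(T)$ gives a tree $T/J$. We write $S\leq T$ if $S=T/J$ for some $J$, which is then unique.

For an operad $\sO$, put $\sO(T):=\bigotimes_{v}\sO(\inp(v))$. Composition gives maps $\gamma:\sO(T)\to\sO(S)$ for $S\leq T$. The {\bf bar complex} is
$$B(\sO)(n):=\bigoplus_{T\in\TT(n)}\sO(T)\otimes\det\bfk^{E(T)},$$
with the signed sum of the contractions of single edges as differential. The determinant only fixes the signs and will be omitted. We place $T$ in degree $\sigma(T):=\sum_v(|\inp(v)|-2)$, so that binary trees have degree zero and the differential has degree one.

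We use the standard facts that $\sO$ is Koszul if and only if $H^i(B(\sO))=0$ for all $i>0$, and that the Koszul dual of a Koszul operad is Koszul. See~\cite[Section~5.2]{Fr} and~\cite[Chapter~7]{LV}.

\begin{definition}
The {\bf tree complex} of $T$ is the subcomplex
$$K(T)=K(T,\sO):=\bigoplus_{J\subseteq E(T)}\sO(T/J)$$
of the bar complex, regraded so that $\sO(T/J)$ has degree $|J|$. A complex is called {\bf concentrated} if it has no cohomology in positive degrees.
\end{definition}

If cutting an edge $e$ of $T$ gives trees $T'$ and $T''$, then separating the sets $J$ that contain $e$ gives an exact sequence
\begin{equation}\label{eq:cut}
0\longrightarrow K(T/e)[-1]\longrightarrow K(T)\longrightarrow K(T')\otimes K(T'')\longrightarrow0.
\end{equation}

A {\bf diagram} $X$ consists of vector spaces $X(T)$, $T\in\TT(n)$, with compatible maps $X(S)\to X(T)$ for $S\leq T$. Let $H_i(T,X)$ be the homology of the chain complex $\bigoplus_JX(T/J)$, graded by $|J|$ and with the same signs as above. Thus $H_0(T,X)$ is the quotient of $X(T)$ by the images of all $X(T/e)$. By induction on the number of edges, $X=0$ if all $H_0(T,X)$ vanish.

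The dual spaces $\sO(T)^*$ form a diagram $\sO^*$, and $H_i(T,\sO^*)=H^i(K(T,\sO))^*$.

\begin{lemma}\label{lem:diag}
Let $X$ be a diagram. For each $S$, let $W_S\to X(S)$ be a linear map that induces an isomorphism onto $H_0(S,X)$. Define the diagram $F$ by $F(T):=\bigoplus_{S\leq T}W_S$. Then the induced map $F\to X$ is surjective, and its kernel $N$ satisfies $H_0(T,N)\cong H_1(T,X)$.
\end{lemma}

\begin{proof}
The contribution of $W_S$ to $\bigoplus_JF(T/J)$ is a cube of identity maps, which is acyclic unless $S=T$. Hence $H_0(T,F)=W_T$ and $H_i(T,F)=0$ for $i>0$. Since $H_0(T,-)$ is right exact, it vanishes on the cokernel of $F\to X$, so this cokernel is zero. The long exact sequence of $0\to N\to F\to X\to0$ gives the last statement.
\end{proof}

\subsection{Compatible structures and Hadamard products}

The following is a form of Manin's cohomomorphism construction. See~\cite{BM,Va} for operads in general, and~\cite{GK} for its use in defining splittings.

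\begin{definition}\label{de:dia}
For operads $\sP$ and $\sO$, let $\sP\diamond\sO$ be the operad generated by the spaces $\sP(n)\otimes\sO(n)^*$, $n\geq2$, with the relations
$$(x\circ_iy)\otimes\xi=\sum(x\otimes\xi')\circ_i(y\otimes\xi''),\qquad\text{where }\circ_i^*(\xi)=\sum\xi'\otimes\xi''.$$
\end{definition}

The relations say that a morphism $\sP\diamond\sO\to\sQ$ is the same as a morphism $\sP\to\sO\otimes\sQ$. Describing the free operad by trees, we get
\begin{equation}\label{eq:coend}
(\sP\diamond\sO)(n)=\Big(\bigoplus_{T\in\TT(n)}\sP(T)\otimes\sO(T)^*\Big)\Big/\big\langle\gamma(x)\otimes\xi-x\otimes\gamma^*(\xi)\big\rangle,
\end{equation}
where $x\in\sP(T)$, $\xi\in\sO(S)^*$ and $S\leq T$.

Suppose that $\sP$ is binary with generators $M$. By the universal property, $\sP\diamond\sO$ is generated by $M\otimes\sO(2)^*$. Its relations are obtained by substituting $\mu\mapsto\sum_ko_k\otimes(\mu\otimes o_k^*)$ in the relations of $\sP$, for a basis $(o_k)$ of $\sO(2)$, and taking coefficients in a basis of $\sO$.

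\begin{example}\label{ex:dia}
\begin{enumerate}
\item A commutative graded algebra $A$ with $A_0=\bfk$ defines an operad $\Com_A$. Here $\Com_A(n):=A_{n-1}$ has the trivial action, and composition is multiplication.

Let $V$ have the basis $(\lambda_\omega)_{\omega\in\Omega}$. For $A=\Sym V$, the substitution is $\mu\mapsto\sum\lambda_\omega\mu_\omega$, and the coefficients are the quasipolarizations of~\cite{GGZ}. Thus
$$\sP^{\LC}_\Omega=\sP\diamond\Com_{\Sym V}.$$
Following the description in~\cite{St}, we take the totally compatible operad to be $\sP^{\TC}_\Omega:=\Com_{\Sym V}\otimes\sP$.

\item Let $A^{(d)}:=\bigoplus_mA_{dm}$ be the Veronese subalgebra. We call
$$\sP^{[d]}_\Omega:=\sP\diamond\Com_{(\Sym V)^{(d)}}$$
the {\bf compatible operad of degree $d$}. For example, when $|\Omega|=2$, its algebras have operations $\mu_0,\ldots,\mu_d$ such that $\mu_0+t\mu_1+\cdots+t^d\mu_d$ is a $\sP$-algebra structure for every $t\in\bfk$.

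\item The operad $\Perm$ has $\Perm(I)=\bfk^I$. Write $\varepsilon(b)$ for the sum of the coordinates of $b$. For $a\in\bfk^{I\sqcup\{e\}}$ and $b\in\bfk^N$, composition is given by
$$(a\circ_eb)_i=a_i\,\varepsilon(b)\quad(i\in I),\qquad(a\circ_eb)_j=a_eb_j\quad(j\in N).$$
The substitution replaces $\mu$ by two operations $\prec$ and $\succ$. In the $j$-th coefficient of a relation, the vertices between the root and the leaf $j$ point to that leaf, and all other vertices carry $\prec+\succ$. This is the definition of the bisuccessor in~\cite{BBGN}, so
$$\BSu(\sP)=\sP\diamond\Perm.$$
The operad $\Perm\otimes\sP$ is the operad of $\sP$-dialgebras~\cite{GK}.
\end{enumerate}
\end{example}

We record the Koszul duality of~\cite{St,GGZ} in the form that we need.

\begin{lemma}\label{lem:dual}
Let $\sP$ be binary quadratic. If $\sO\otimes\sP^!$ is binary quadratic, then it is the Koszul dual of $\sP\diamond\sO$. The hypothesis holds for $\sO=\Com_{\Sym V}$.
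\end{lemma}

\begin{proof}
Let $R$ be the space of relations of $\sP$. Up to the usual sign twist, $R$ is dual to $\sP^!(3)$. The relations of $\sP\diamond\sO$ are the image of $R\otimes\sO(3)^*$ under the transpose of the composition map
$$\bigoplus_{T\in\TT(3)\text{ binary}}\sO(T)\otimes\sP^!(T)\longrightarrow\sO(3)\otimes\sP^!(3).$$
Their orthogonal complement is the kernel of this map, which proves the first statement.

Now write $\sP^!=\mathscr{T}(M)/\langle R^\perp\rangle$, with $\mathscr{T}(M)$ a free operad. In $\mathscr{T}(V\otimes M)$, impose the quadratic relations that exchange the factors $V$ at the two ends of an edge. The transpositions along the edges of a tree generate all permutations of its vertices, so the quotient is $\Com_{\Sym V}\otimes\mathscr{T}(M)$. Imposing also $\Sym^2V\otimes R^\perp$ gives $\Com_{\Sym V}\otimes\sP^!$.
\end{proof}

\section{Linear compatibility and splitting}
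\label{sec:split}

We first introduce tree isomorphisms and show that they are inherited by the constructions of Section~\ref{sec:tree}. We then construct one between $\Perm$ and the operad of two totally compatible commutative products.

\subsection{Tree isomorphisms}

\begin{definition}
A {\bf tree isomorphism} $\sO\approx\sO'$ is a family of linear isomorphisms $\sO(T)\to\sO'(T)$, for $T\in\TT(n)$ and $n\geq2$, that commute with all the maps $\gamma$.
\end{definition}

These maps are not required to be equivariant, nor to be tensor products of maps at the vertices. Clearly, tree isomorphic operads have the same dimensions and isomorphic bar complexes.

\begin{proposition}\label{prop:transfer}
Suppose that $\sO\approx\sO'$.
\begin{enumerate}
\item There are tree isomorphisms $\sO\otimes\sP\approx\sO'\otimes\sP$ and $\sP\diamond\sO\approx\sP\diamond\sO'$, natural in the operad $\sP$.
\item For a morphism $\sP\to\sQ$, the right $(\sP\diamond\sO)$-module $\sQ\diamond\sO$ is free if and only if the right $(\sP\diamond\sO')$-module $\sQ\diamond\sO'$ is free.
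\end{enumerate}
\end{proposition}

\begin{proof}
(a) The statement on Hadamard products is immediate. For the other one, assign an operad $\sP_v$ to each vertex $v$ of a tree $T$. For $U\geq T$, let $\sP_\bullet(U)$ be the tensor product in which the vertices of $U$ over $v$ are decorated by $\sP_v$. The tensor product of Eq.~\eqref{eq:coend} over the vertices of $T$ reads
\begin{equation}\label{eq:mixed}
\bigotimes_v(\sP_v\diamond\sO)(\inp(v))=\Big(\bigoplus_{U\geq T}\sP_\bullet(U)\otimes\sO(U)^*\Big)\Big/\big\langle\gamma(x)\otimes\xi-x\otimes\gamma^*(\xi)\big\rangle,
\end{equation}
with relations for all $U\geq U'\geq T$. The right side is natural in each $\sP_v$ and depends on $\sO$ only through the diagram $\sO^*$. When all $\sP_v$ are equal, composition along an edge of $T$ is induced by the identity maps of the summands. This proves (a).

(b) Put $\sN=\sP\diamond\sO$ and $\sN'=\sQ\diamond\sO$, and let $X$ be the $\mathbb{S}$-module of indecomposables of the right $\sN$-module $\sN'$. Thus $X(1)=\bfk$. For $n\geq2$, the space $X(n)$ is the quotient of $\sN'(n)$ by the images of $\sN(n)$ and of all $\sN'(\inp(v))\otimes\sN(\inp(u))$, taken over the trees with a root vertex $v$ and one other vertex $u$. By Eq.~\eqref{eq:mixed}, $\dim X(n)$ does not change when $\sO$ is replaced by $\sO'$.

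In characteristic zero there is an equivariant section $X\to\sN'$. By induction on the arity it gives a surjection $X\circ\sN\to\sN'$. So $\sN'$ is free if and only if its exponential generating series is the composite of those of $X$ and $\sN$. All three series are the same for $\sO$ and for $\sO'$.
\end{proof}

\subsection{Two commutative products and the operad $\Perm$}

Let $\sC:=\Com_{\bfk[\lambda_1,\lambda_2]}$. Setting $\lambda_1=x$ and $\lambda_2=1$, we identify $\sC(I)$ with the polynomials in $x$ of degree less than $|I|$. Then $\sC(T)$ consists of polynomials in variables $x_v$, one for each vertex, and contracting an edge identifies the variables at its ends.

The {\bf legs} of a vertex $v$ are the leaves attached to it, together with an extra leg $0$ if $v$ is the root vertex. Let $\ell(v)$ be their number, and call $v$ {\bf bare} if $\ell(v)=0$. A {\bf marking} $m$ of $T$ chooses, at each vertex that is not bare, a leg $m(v)$ other than the smallest one. Thus $m(v)$ is always a leaf. Let $b(T)$ be the number of bare vertices, and let
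$$\mu(T):=\prod_{\ell(v)>0}(\ell(v)-1)$$
be the number of markings.

\begin{lemma}\label{lem:coh}
For $\sO=\sC$ and for $\sO=\Perm$, the cohomology of $K(T,\sO)$ has dimension $\mu(T)$ in degree $b(T)$ and vanishes in all other degrees.
\end{lemma}

\begin{proof}
Since $\sO(0)=0$ and $\sO(1)=\bfk$, the statement makes sense for rooted trees whose vertices have any number of inputs. We prove it for all such trees, by induction on the number of vertices. For one vertex it says that $\dim\sO(I)=|I|$.

Otherwise, choose a vertex $u$, other than the root vertex, whose set $N$ of inputs consists of leaves. Let $e$ be its outgoing edge. Let $\bar T$ be obtained by erasing $u$, $e$ and $N$. This does not change the legs of the other vertices.

If $N$ is empty, the summands of $K(T)$ with $e\notin J$ vanish. So $K(T)=K(\bar T)[-1]$, as required.

Suppose that $N$ is not empty. Then $K(T)$ is the total complex of the contraction of $e$, which is a chain map from the summands with $e\notin J$ to those with $e\in J$. On each summand, it is the tensor product of identity maps with
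$$\circ_e:\sO(I\sqcup\{e\})\otimes\sO(N)\longrightarrow\sO(I\sqcup N),$$
where $I$ is the set of inputs of a vertex of $\bar T/J$. This map is surjective, so its kernel has dimension $|I|(|N|-1)$. The kernel is identified with $\sO(I)\otimes W$, where $\dim W=|N|-1$, as follows.
\begin{itemize}
\item For $\sC$, take for $W$ the polynomials of degree less than $|N|-1$, and send $f\otimes g$ to $(y-x)f(x)g(y)$.
\item For $\Perm$, take $W=\ker\varepsilon\subseteq\bfk^N$, and embed $\bfk^I$ in $\bfk^{I\sqcup\{e\}}$ by a zero coordinate.
\end{itemize}
Both identifications commute with the contractions of the other edges. Hence $K(T)$ is quasi-isomorphic to $K(\bar T)\otimes W$, which completes the induction.
\end{proof}

Let $T$ have no bare vertex, and let $m$ be a marking. Put $\Delta_T:=\prod(x_u-x_v)$, where the product is over the edges, with $v$ the end closer to the root. Define $g_{T,m}\in\sO(T)^*$ by
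$$g_{T,m}(f):=\frac{f}{\Delta_T}\bigg|_{x_v\mapsto m(v)}\quad\text{for }\sC,\qquad\quad g_{T,m}\Big(\bigotimes_va^v\Big):=\prod_va^v_{m(v)}\quad\text{for }\Perm.$$
In the first formula, the labels $m(v)$ are regarded as distinct elements of $\bfk$.

\begin{lemma}\label{lem:gen}
The following hold for $\sO=\sC$ and for $\sO=\Perm$.
\begin{enumerate}
\item If $b(T)=0$, the elements $g_{T,m}$ give a basis of $H_0(T,\sO^*)$.
\item Let $T$ have exactly one bare vertex $z$, with outgoing edge $e_0$ and incoming edges $e_1,\ldots,e_k$. A marking $m$ of $T$ is also a marking of each $T/e_j$, and in $\sO(T)^*$ we have
\begin{equation}\label{eq:rel}
\gamma^*(g_{T/e_0,m})=\sum_{j=1}^k\gamma^*(g_{T/e_j,m}).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We must show that the $g_{T,m}$ restrict to a basis of the dual of $H^0(K(T))$.

For $\sC$, the polynomials $\Delta_Th$ with $\deg_{x_v}h\leq\ell(v)-2$ belong to $\sC(T)$ and are killed by every contraction. They form a space of dimension $\mu(T)$, which is therefore $H^0(K(T))$ by Lemma~\ref{lem:coh}. The functionals $g_{T,m}$ evaluate $h$ on a grid with $\ell(v)-1$ values of $x_v$. So they form a basis of the dual.

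For $\Perm$, the same dimension count shows that $H^0(K(T))$ is spanned by the tensors $\bigotimes a^v$ in which each $a^v$ is supported on the leaves of $v$, and $\varepsilon(a^v)=0$ unless $v$ is the root vertex. The coordinates $a^v_i$, with $i$ a leg other than the smallest, form a coordinate system on each factor.

(b) For $\Perm$, evaluate on $\bigotimes a^v$. After the common factor $\prod_{v\neq z}a^v_{m(v)}$ is removed, Eq.~\eqref{eq:rel} becomes $\varepsilon(a^z)=\sum_ja^z_{e_j}$.

For $\sC$, let $p_j$ be the mark at the other end of $e_j$. Given $f\in\sC(T)$, substitute the marks for all variables except $x_z$. This gives a polynomial $\varphi(x_z)$ of degree at most $k-1$. Put
$$t_j:=\frac{\varphi(p_j)}{\prod_{i\neq j}(p_i-p_j)},\qquad0\leq j\leq k.$$
Up to a common factor coming from the edges not incident to $z$, the left side of Eq.~\eqref{eq:rel} takes the value $t_0$ on $f$, and the $j$-th term on the right takes the value $-t_j$. Finally $\sum_{j=0}^kt_j=0$, because $(-1)^k\sum t_j$ is the coefficient of $x^k$ in the Lagrange interpolation of $\varphi$ at $p_0,\ldots,p_k$.
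\end{proof}

The two diagrams thus have generators satisfying the same relations. It remains to see that there are no further relations.

Let $F(T)$ have a basis of symbols $[S,m]$, where $S\leq T$ has no bare vertex and $m$ is a marking of $S$. Let $R(T)\subseteq F(T)$ be spanned by the elements
$$\rho_{S,m}:=[S/e_0,m]-\sum_{j\geq1}[S/e_j,m],$$
where now $S\leq T$ has exactly one bare vertex, with edges named as in Lemma~\ref{lem:gen}.

\begin{proposition}\label{prop:key}
For $\sO=\sC$ and for $\sO=\Perm$, the map $[S,m]\mapsto\gamma^*(g_{S,m})$ induces an isomorphism of diagrams $F/R\cong\sO^*$. Consequently $\sC\approx\Perm$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:coh} and~\ref{lem:gen}(a), we can apply Lemma~\ref{lem:diag}. Hence $F\to\sO^*$ is surjective, and its kernel $N$ satisfies
$$\dim H_0(T,N)=\begin{cases}\mu(T),&b(T)=1,\\0,&b(T)\neq1.\end{cases}$$
By Lemma~\ref{lem:gen}(b), $R\subseteq N$. Assume inductively that $R(S)=N(S)$ for all $S<T$. Then $R':=\sum_{S<T}R(S)$ has codimension $\dim H_0(T,N)$ in $N(T)$. If $b(T)\neq1$, this gives $R(T)=N(T)$.

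Let $b(T)=1$. The $\mu(T)$ elements $\rho_{T,m}$ involve disjoint sets of symbols, whose trees have one vertex fewer than $T$. The elements of $R'$ involve only trees with at least two vertices fewer than $T$. So the $\rho_{T,m}$ are linearly independent modulo $R'$, and again $R(T)=N(T)$.
\end{proof}

\subsection{The comparison theorem}

\begin{theorem}\label{thm:main}
Let $\sP$ be a binary operad with arbitrary relations. There are tree isomorphisms
$$\sP^{\LC}_2\approx\BSu(\sP)\qquad\text{and}\qquad\sP^{\TC}_2\approx\Perm\otimes\sP,$$
natural in $\sP$. Moreover, the following hold.
\begin{enumerate}
\item The two operads in each pair have the same dimensions and isomorphic bar complexes. One of them is Koszul if and only if the other is.
\item For a morphism $\sP\to\sQ$ of binary operads, the maps $\sP^{\LC}_2\to\sQ^{\LC}_2$ and $\BSu(\sP)\to\BSu(\sQ)$ have the same rank in each arity.
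\item For such a morphism, $\sQ^{\LC}_2$ is a free right $\sP^{\LC}_2$-module if and only if $\BSu(\sQ)$ is a free right $\BSu(\sP)$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:transfer} to the tree isomorphism of Proposition~\ref{prop:key}, and use Example~\ref{ex:dia}.
\end{proof}

\begin{remark}
The isomorphisms cannot be made equivariant. Indeed, $\Lie^{\LC}_2(2)$ is a sum of two sign representations, while $\BSu(\Lie)(2)$ is the regular representation.
\end{remark}

\begin{example}
Substituting $F/R$ in Eq.~\eqref{eq:coend} gives a common model for $\sP^{\LC}_2(n)$ and $\BSu(\sP)(n)$. It is the sum of the spaces $\sP(S)$ over the marked trees without bare vertices, modulo the relations~\eqref{eq:rel}. No relation occurs for $n\leq4$. With $p_n=\dim\sP(n)$, the dimensions in arities $2$, $3$ and $4$ are therefore
$$2p_2,\qquad3p_3+3p_2^2,\qquad4p_4+20p_2p_3.$$
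For $\Lie$ these are $2,9,64$, and for the associative operad $\As$ they are $4,30,336$, in agreement with~\cite{DK,D1}. Since no assumption is made on the relations, Theorem~\ref{thm:main} applies equally to Poisson, Novikov, alternative and Jordan algebras.
\end{example}

The commutators of two compatible associative products are compatible Lie brackets. Let $U$ be the left adjoint of this functor.

\begin{corollary}\label{coro:pbw}
The operad $\As^{\LC}_2$ is a free right $\Lie^{\LC}_2$-module. Hence there is an $\mathbb{S}$-module $X$, with $X(1)=\bfk$, such that
$$U(\mathfrak{g})\cong\bigoplus_{n\geq1}X(n)\otimes_{\mathfrak{S}_n}\mathfrak{g}^{\otimes n}$$
naturally in the compatible Lie algebra $\mathfrak{g}$. In particular, $\mathfrak{g}\to U(\mathfrak{g})$ is injective.
\end{corollary}

\begin{proof}
The bisuccessor of $\Lie\to\As$ is the usual morphism from the pre-Lie operad to the dendriform operad~\cite{BBGN}. By~\cite{DT}, the latter is a free right module over the former. Theorem~\ref{thm:main}(c) gives $\As^{\LC}_2\cong X\circ\Lie^{\LC}_2$. Therefore $U(\mathfrak{g})=\As^{\LC}_2\circ_{\Lie^{\LC}_2}\mathfrak{g}\cong X(\mathfrak{g})$, and $\mathfrak{g}$ is the summand with $n=1$.
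\end{proof}

\section{Koszulness of compatible structures}
\label{sec:koszul}

This section first characterizes the Hadamard products that preserve Koszulness. It then treats the compatibilities of degree at least two and those of degree one.

\subsection{A criterion for preserving Koszulness}

Let $\Mag$ be the free operad on one commutative binary operation. It is Koszul.

\begin{theorem}\label{thm:crit}
For an operad $\sO$, the following are equivalent.
\begin{enumerate}
\item $\sO\otimes\sQ$ is Koszul for every Koszul operad $\sQ$.
\item $\sO\otimes\Mag$ is Koszul.
\item $K(T,\sO)$ is concentrated for every binary tree $T$.
\item $K(T,\sO)$ is concentrated for every $T\in\TT(n)$, $n\geq2$.
\end{enumerate}
If they hold and $\sP$ is Koszul, then $\sP\diamond\sO$ is Koszul, with Koszul dual $\sO\otimes\sP^!$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). The space $\Mag(S)$ has a basis of the binary trees $T\geq S$. Hence $B(\sO\otimes\Mag)$ is the direct sum of the $K(T,\sO)$ over the binary trees, and (b) is equivalent to (c).

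We deduce (d) from (c) by induction on $\sigma$. A tree $S$ with $\sigma(S)>0$ has the form $T/e$, and the trees $T$, $T'$, $T''$ in Eq.~\eqref{eq:cut} have smaller $\sigma$. For $i>0$, the outer terms of the exact sequence
$$H^i\big(K(T')\otimes K(T'')\big)\longrightarrow H^i(K(S))\longrightarrow H^{i+1}(K(T))$$
vanish, and so does the middle term.

Assume (d). By Lemma~\ref{lem:diag}, there is an isomorphism of diagrams $\sO(T)^*\cong\bigoplus_{S\leq T}W_S$. A tree $T\geq S$ amounts to the choice of a tree at each vertex of $S$, and $\sigma(T)$ is the sum of their degrees. Therefore
$$B(\sO\otimes\sQ)(n)^*\cong\bigoplus_SW_S\otimes\bigoplus_{T\geq S}\sQ(T)^*\cong\bigoplus_SW_S\otimes\bigotimes_{v\in S}B(\sQ)(\inp(v))^*$$
as complexes, with $W_S$ in degree zero. The K\"unneth formula gives (a). The last statement follows from Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Compatibilities of higher degree}

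Let $A$ be a commutative Koszul algebra. That is, $A$ is generated by the finite-dimensional space $A_1$, and $\mathrm{Tor}_i^A(\bfk,\bfk)$ lies in internal degree $i$. We set $A_j=0$ for $j<0$.

For a finite tree $\Gamma$, in the sense of graph theory, and an integer weight $w(v)$ at each vertex, put
$$K(\Gamma,w):=\bigoplus_{J\subseteq E(\Gamma)}\ \bigotimes_{u\in\Gamma/J}A_{w(u)}.$$
Here the weight of a vertex of $\Gamma/J$ is the sum of the weights over it, and contractions act by multiplication. For a binary tree $T$, the complex $K(T,\Com_{A^{(d)}})$ is the case in which every weight is $d$.

\begin{proposition}\label{prop:van}
If $w(v)\geq\deg(v)-1$ for every vertex $v$, then $K(\Gamma,w)$ is concentrated.
\end{proposition}

For a path with all weights $1$, this is the definition of Koszulness by the bar complex. For a polynomial algebra, the complexes correspond to the Coxeter-like complexes of Babson and Reiner~\cite{BR}, and the same bound on the weights appears in Hersh's shelling of them~\cite{He}. To treat all Koszul algebras, we use regularity over $A$ in the sense of~\cite{AE}.

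For a complex $Y$ of graded $A$-modules, with cohomological degree $i$ and internal degree $j$, put
$$\tp Y:=\sup\{i+j\mid H^i(Y)_j\neq0\},\qquad\reg Y:=\tp(\bfk\Lot Y).$$
For bounded complexes $Y$ and $Z$ of finitely generated modules, we have
\begin{equation}\label{eq:top}
\tp(Y\Lot Z)\leq\tp Y+\reg Z,\qquad\reg Y\leq\tp Y.
\end{equation}
For the first inequality, replace $Z$ by its minimal free resolution. Its $i$-th term is a sum of modules $A(-j)$ with $i+j\leq\reg Z$, and it suffices to filter by $i$. The second inequality is the case $Z=\bfk$, because $\reg\bfk=0$ by Koszulness.

\begin{definition}
A bounded complex $X$ of finitely generated graded free $A$-modules, lying in cohomological degrees $\geq0$, is {\bf $c$-regular} if $\reg X\leq c$ and
\begin{equation}\label{eq:creg}
H^i(X)_j=0\qquad\text{whenever }i\geq1\text{ and }i+j\geq c.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:reg}
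Let $X$ be $c$-regular, and put $M:=H^0(X)$.
\begin{enumerate}
\item We have $\reg M\leq c$. In particular, $M$ is generated in degrees at most $c$.
\item If $X'$ is $c'$-regular, then $X\otimes_AX'$ is $(c+c')$-regular.
\item Let $w\geq c$, and let $Z$ be the total complex of the multiplication map $A\otimes X_w\to X(w)$, so that $Z^i=(A\otimes X^i_w)\oplus X^{i-1}(w)$. Then $Z$ is $1$-regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The module $M$ is a subcomplex of $X$. By Eqs.~\eqref{eq:top} and~\eqref{eq:creg},
$$\reg(X/M)\leq\tp(X/M)\leq c-1.$$
The long exact sequence gives $\reg M\leq\max\{\reg X,\ \reg(X/M)+1\}\leq c$.

(b) The K\"unneth formula over $\bfk$ gives $\reg(X\otimes_AX')\leq c+c'$. Put $M':=H^0(X')$. In the derived category, $X\otimes_AX'$ is an iterated extension of
$$M\Lot M',\qquad M\Lot(X'/M'),\qquad(X/M)\Lot X'.$$
The first complex has no cohomology in positive degrees. By (a) and Eq.~\eqref{eq:top}, the other two have $\tp\leq c+c'-1$. This proves Eq.~\eqref{eq:creg} for $X\otimes_AX'$.

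(c) By Eq.~\eqref{eq:creg}, the only cohomology of $X_w$ is $M_w$ in degree zero. Hence
$$\reg Z\leq\max\{0,\ c-w+1\}\leq1.$$
It also follows that $H^1(Z)_j$ is the cokernel of $A_j\otimes M_w\to M_{w+j}$. This vanishes for $j\geq0$, by (a) and because $A$ is generated in degree one. For $i\geq2$ we have $H^i(Z)_j=H^{i-1}(X)_{w+j}$. If $i+j\geq1$, then $(i-1)+(w+j)\geq c$, so this space vanishes as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:van}]
Choose any vertex $v$ as the root, and let $c(u)$ be the number of children of a vertex $u$. The hypothesis says that $w(u)\geq c(u)$ for $u\neq v$, and $w(v)\geq c(v)-1$.

Keep the weights of the other vertices fixed, and let $X_\Gamma$ be the direct sum of the complexes $K(\Gamma,w)$ over all values $w(v)=j\in\mathbb{Z}$. Let $A$ act on the tensor factor that contains the root. Then $X_\Gamma$ is a bounded complex of finitely generated graded free $A$-modules, with internal degree $j$.

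We claim that $X_\Gamma$ is $c(v)$-regular. For a single vertex, $X_\Gamma=A$ is $0$-regular. In general, let $\Gamma_u$ be the subtree rooted at a child $u$ of $v$. By induction, $X_{\Gamma_u}$ is $c(u)$-regular. Let $Z_u$ be the $1$-regular complex obtained from it by Lemma~\ref{lem:reg}(c) with $w=w(u)$. The two summands of $Z_u$ correspond to keeping and to contracting the edge between $u$ and $v$. Since $A$ is commutative, $X_\Gamma$ is the tensor product over $A$ of the complexes $Z_u$. The claim follows from Lemma~\ref{lem:reg}(b).

Now apply Eq.~\eqref{eq:creg} with $j=w(v)\geq c(v)-1$.
\end{proof}

\begin{theorem}\label{thm:ver}
Let $A$ be a commutative Koszul algebra and let $d\geq2$. For every Koszul operad $\sP$, the operads $\sP\diamond\Com_{A^{(d)}}$ and $\Com_{A^{(d)}}\otimes\sP^!$ are Koszul, and they are Koszul dual to each other.
\end{theorem}

\begin{proof}
A vertex of a binary tree lies on at most three edges, so $d\geq\deg(v)-1$. By Proposition~\ref{prop:van}, the operad $\Com_{A^{(d)}}$ satisfies condition (c) of Theorem~\ref{thm:crit}.
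\end{proof}

\begin{corollary}\label{coro:poly}
Let $|\Omega|\geq2$ and $d\geq1$. Then $\sP^{[d]}_\Omega$ is Koszul for every Koszul operad $\sP$ if and only if $d\geq2$.
\end{corollary}

\begin{proof}
For $d\geq2$, take $A=\Sym V$ in Theorem~\ref{thm:ver}.

For $d=1$, we recover the counterexample of~\cite{D2}. Let $Y\in\TT(5)$ be a binary tree in which one vertex is joined to the other three. Then $b(Y)=\mu(Y)=1$, so $H^1(K(Y,\sC))\neq0$ by Lemma~\ref{lem:coh}. Since $\sC$ is a retract of $\Com_{\Sym V}$, Theorem~\ref{thm:crit} shows that $\Mag^{\TC}_\Omega$ is not Koszul. By Lemma~\ref{lem:dual}, neither is $(\Mag^!)^{\LC}_\Omega$.
\end{proof}

\begin{remark}
Let $A$ be the homogeneous coordinate ring of a projective variety over an algebraically closed field. An algebra over $\sP\diamond\Com_A$ has operations $\mu_0,\ldots,\mu_N$ such that $\sum x_i\mu_i$ is a $\sP$-algebra structure at every point $(x_0:\cdots:x_N)$ of the variety. By~\cite{Ba}, the algebra $A^{(m)}$ is Koszul for large $m$. So Theorem~\ref{thm:ver} shows that every projective variety has an embedding for which this compatibility preserves the Koszulness of all operads.
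\end{remark}

\subsection{Linear compatibility with many replicas}

If $\Omega\subseteq\Omega'$, then $\sP^{\LC}_\Omega$ is a retract of $\sP^{\LC}_{\Omega'}$. So Koszulness passes from more replicas to fewer. The converse fails, however many replicas are tested.

\begin{theorem}\label{thm:nobound}
For every $r\geq2$ there is a Koszul operad $\sP$ such that $\sP^{\LC}_\Omega$ is Koszul for $|\Omega|\leq r$ and is not Koszul for $|\Omega|\geq2r-1$. In particular, Koszulness for two replicas does not imply Koszulness for three.
\end{theorem}

\begin{proof}
We construct $\sQ=\sP^!$. By Lemma~\ref{lem:dual}, it suffices to prove the two statements for $\sQ^{\TC}_\Omega=\Com_{\Sym V}\otimes\sQ$, where $\dim V=|\Omega|$. The case $\dim V=1$ shows that $\sQ$ itself is Koszul.

All tree complexes below are those of $\Com_{\Sym V}$. We use two facts about them. If the vertices and edges of $T$ form a path, then $K(T)$ is concentrated, by Proposition~\ref{prop:van}. If $T$ is binary with $k$ vertices, then $H^0(K(T))=\Lambda^kV$, since it consists of the tensors that are antisymmetric along every edge.

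\smallskip
\noindent{\it Step 1: the operad.}
Put $s:=2r-3$. Start from the tree $Y$ in the proof of Corollary~\ref{coro:poly}, which has a center and three end vertices. Let $\Sigma\subseteq\TT(s+5)$ be the set of binary trees obtained by attaching $s$ new leaves to the edges of $Y$, each through a new vertex. Such a tree consists of the center and three arms, numbered $1,2,3$.

Let $\Sigma'$ consist of the trees obtained from these by contracting one edge between the center and a new vertex. Each $S\in\Sigma'$ has three binary refinements $S_1,S_2,S_3\in\Sigma$, where $S_i$ moves the leaf at the center of $S$ to the arm $i$. Fix nonzero scalars $c_{S,i}$, to be specified in Step~3.

Give each leaf and the root a color of its own. Color an edge by the number of its arm, together with the sequence of new leaves between that edge and the end of the arm. Let $\sQ$ have one binary generator, without symmetry, for each colored vertex occurring in $\Sigma$. Impose two kinds of quadratic relations:
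\begin{itemize}
\item a composition of two generators is zero if the colors do not match;
\item for each $S\in\Sigma'$, we have $\sum_ic_{S,i}\,m_{S,i}=0$, where $m_{S,i}$ is the monomial formed by the two vertices of $S_i$ over the center of $S$.
\end{itemize}

A monomial whose colors match along all edges is a subtree of a tree in $\Sigma$. In the bar complex of $\sQ^{\TC}_\Omega$, an edge with unmatched colors contracts to zero. Hence this bar complex is a direct sum of tensor products of the complexes $B_\kappa$, where $B_\kappa$ is spanned by the matched trees with a given coloring $\kappa$ of the leaves and root. Each $B_\kappa$ is itself a direct summand.

As for $\Mag$ in Theorem~\ref{thm:crit}, the presentation of $\sQ$ gives an exact sequence
\begin{equation}\label{eq:pres}
\bigoplus_SK(S)[-1]\longrightarrow\bigoplus_TK(T)\longrightarrow B_\kappa\longrightarrow0.
\end{equation}
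Here $T$ runs over the matched monomials with coloring $\kappa$. The index $S$ runs over the colored subtrees of trees in $\Sigma'$ that contain the center and have coloring $\kappa$. The components of the first map are the inclusions $K(S)[-1]\subseteq K(S_i)$, multiplied by $c_{S,i}$.

\smallskip
\noindent{\it Step 2: Koszulness for $\dim V\leq r$.}
If the monomials of $B_\kappa$ do not contain the center, they are paths, and $B_\kappa$ is concentrated.

Otherwise fix an arm $i$. The map $S\mapsto S_i$ is a bijection onto the monomials that have a new vertex on this arm. The other two refinements of $S$ have fewer vertices on it. Filter Eq.~\eqref{eq:pres} by the number of vertices on the arm $i$. Then the first map is injective, and $B_\kappa$ has a filtration whose quotients are sums of complexes of two kinds:
\begin{itemize}
\item $K(S_i)/K(S)[-1]$, which by Eq.~\eqref{eq:cut} is the tensor product of the complexes of two paths, and so is concentrated;
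\item $K(T)$, where $T$ has no new vertex on the arm $i$.
\end{itemize}
The coloring $\kappa$ determines which end vertices are present. If one is missing, choose $i$ to be its arm. Then every $T$ of the second kind is a path, and $B_\kappa$ is concentrated.

If all three end vertices are present, then the monomials are the trees of $\Sigma$. A tree $T$ of the second kind has arms with $p$, $q$ and $1$ vertices, where $p+q=s+2=2r-1$. Let $e$ be the edge of the last arm. The tree $T/e$ is a path, so $K(T/e)$ is concentrated.

The complex $K(T/e)$ also arises by contracting one edge of a binary path with $p+q+2$ vertices. So Eq.~\eqref{eq:cut} shows that $H^0(K(T/e))$ is a quotient of $\Lambda^{p+1}V\otimes\Lambda^{q+1}V$. This is zero, because $\max\{p,q\}\geq r\geq\dim V$. Thus $K(T/e)$ is acyclic, and Eq.~\eqref{eq:cut} for $e$ shows that $K(T)$ is concentrated. Hence all $B_\kappa$ are concentrated, for any choice of nonzero scalars.

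\smallskip
\noindent{\it Step 3: failure for $\dim V=2r-1$.}
Let $\nu$ be the partition $(2,2,1^s)$. It has $s+2=2r-1$ rows, so the Schur module $\mathbb{S}_\nu V$ is nonzero. A subscript $\nu$ will denote its multiplicity space.

Let $S\in\Sigma'$, so that $K^0(S)=\Sym^2V\otimes V^{\otimes(s+2)}$. By Pieri's rule and Schur-Weyl duality, $K^0(S)_\nu$ is the irreducible representation of shape $(2,1^s)$ of the group permuting the $s+2$ vertices on the arms. We view it as the space of functions with sum zero on these vertices, twisted by the sign.

Contracting an edge at the center produces a factor $\Sym^3V$, and such a term does not contain $\mathbb{S}_\nu V$. The kernel of the contraction of any other edge consists of the functions with equal values at its ends. Thus $H^0(K(S))_\nu$ is the plane of functions with sum zero that are constant on each arm.

Applying Eq.~\eqref{eq:cut} to $S_i$ gives an exact sequence
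$$0\to\Lambda^{s+4}V\to\Lambda^kV\otimes\Lambda^{s+4-k}V\to H^0(K(S))\xrightarrow{\ \delta_i\ }H^1(K(S_i))\to0,$$
where $k$ is the number of vertices on the arm $i$ of $S_i$. Both $k$ and $s+4-k$ are at least two. So $\mathbb{S}_\nu V$ occurs once in the second term, and it does not occur in the first. The image of the second term is antisymmetric in all the vertices of the two arms other than $i$. Therefore $H^1(K(S_i))_\nu$ is a line, and the kernel of $\delta_i$ in the plane $H^0(K(S))_\nu$ is the line of functions with equal values on those two arms. The three kernels are distinct.

Every $T\in\Sigma$ is some $S_i$, so we can choose isomorphisms $\theta_T:H^1(K(T))_\nu\to\bfk$. For each $S$, the three functionals $\theta_{S_i}\delta_i$ on a plane have distinct kernels. Hence they satisfy a relation
$$\sum_{i=1}^3c_{S,i}\,\theta_{S_i}\delta_i=0$$
with all $c_{S,i}$ nonzero. We use these scalars to define $\sQ$.

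Take for $\kappa$ the coloring of the trees of $\Sigma$. The nonzero functional $\sum_T\theta_T$ vanishes on the image of the map induced on $H^1(-)_\nu$ by the first arrow of Eq.~\eqref{eq:pres}. That arrow is injective by Step~2, so the long exact sequence gives $H^1(B_\kappa)\neq0$. Thus $\sQ^{\TC}_\Omega$ is not Koszul for $|\Omega|=2r-1$. Since it is a retract of the operad for any larger set of replicas, the proof is complete.
\end{proof}

\end{document}
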